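\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}_{k\times n}}
\DeclareMathOperator{\rank}{rank}

\title{A Quick Brew of the Flag Minor Theorem\\
for Pawlowski-Rhoades Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Schubert variety is the zero set of the Pl\"ucker coordinates that vanish on
its open cell. Billey and Ryan extended this classical fact to the cell closures
in the Pawlowski-Rhoades space of spanning line configurations, starting from a
known description of those closures by rank conditions. We give a one-page proof
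of their theorem that starts from the definition of the cells. It consists of two
row reductions and a deformation along lines, and it uses nothing about Schubert
varieties or Bruhat order. The rank conditions, the Alpha Test, and the flag
minor criteria for the Fubini-Bruhat orders follow in a few lines each.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $1\le k\le n$. A \textbf{Fubini word} is a word $w=w_1\cdots w_n$
in the alphabet $[k]=\{1,\dots,k\}$ that uses every letter. These words form a
set $\W_{n,k}$, which is the symmetric group when $k=n$. Let $\F$ consist of the
complex $k\times n$ matrices of rank $k$ whose columns are all nonzero. The group
$U$ of lower unitriangular $k\times k$ matrices acts on $\F$ from the left, and
the group $T$ of invertible diagonal $n\times n$ matrices acts from the right.

Pawlowski and Rhoades \cite{PR} introduced the \textbf{space of spanning line
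configurations} $X_{n,k}=\F/T\subseteq(\mathbb{P}^{k-1})^n$ as a generalization
of the flag variety. To each $w\in\W_{n,k}$ they attached a set $P_w\subseteq\F$
of pattern matrices, recalled in Section~\ref{sec:background}, and they showed
that the cells $C_w=UP_wT/T$ partition $X_{n,k}$. Following Billey and Ryan
\cite{BR}, we refer to $C_w$ as a \textbf{PR cell} and to its Zariski closure
$\overline{C}_w$ in $X_{n,k}$ as a \textbf{PR variety}.

For $J\subseteq[n]$ with $1\le |J|\le k$, the \textbf{flag minor} $\Delta_J(A)$
is the minor of $A$ in the columns $J$ and the top $|J|$ rows. Whether it
vanishes depends only on the point $AT$ of $X_{n,k}$. We put $J$ in $T_w$, $U_w$,
or $S_w$ according as $\Delta_J$ vanishes at all points of $C_w$, at none, or at
some but not all. Our purpose is to give a short proof of the main theorem of
\cite{BR}.

\begin{theorem}[{\cite[Thm.~1.5]{BR}}]\label{thm:main}
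For every $w\in\W_{n,k}$,
\[
\overline{C}_w=\{AT\in X_{n,k}\mid \Delta_J(A)=0\text{ for all }J\in T_w\}.
\]
\end{theorem}

The proof outlined in \cite[Sec.~3]{BR}, which refers to Ryan's thesis
\cite{Ryan} for details, has two stages. The first is that $\overline{C}_w$ is
defined by rank conditions, and hence by the set of all minors vanishing on
$C_w$. This is taken from \cite[Sec.~5]{PR}, where the cell closures are related
to Fulton's degeneracy loci \cite{FES} by convexifying and standardizing $w$. The
second stage removes the minors that are not flag minors, by an induction on
their size based on \cite[Lem.~3.3, Cor.~3.4]{BR}.

For $k=n$, Theorem~\ref{thm:main} is the classical description of a Schubert
variety by Pl\"ucker coordinates. Fomin and Zelevinsky \cite[Prop.~3.3]{FZ}
derive that description in all Lie types. They use the fact that Bruhat order
governs the closures of Schubert cells, together with the criterion of Ehresmann
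and Deodhar \cite{E,D} for that order. Lax \cite{Lax} gives an elementary
account for $GL_n$, also built on Bruhat order.

The proof below needs none of these results. We enlarge $P_w$ to a linear space
$L_w$, in which row $i$ ranges over a coordinate subspace $E_i$. The flag minor
equations imply that, for each $h$ separately, the span of the top $h$ rows has
a basis $y_1,\dots,y_h$ with $y_i\in E_i$. The only difficulty is that the bases
for different $h$ need not be compatible. Because the $E_i$ are linear, adding
$ty_i$ to row $i$ repairs this, and we then let $t$ tend to $0$. We know of no
earlier source for this step, Lemma~\ref{lem:deform}. The other two steps are
familiar. Lemma~\ref{lem:echelon} is the usual echelon form argument for
Schubert varieties in a Grassmannian \cite[\S9.4]{F}, and Lemma~\ref{lem:linear}
is an easy case of the Gaussian elimination in \cite[Sec.~3]{PR}.

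Section~\ref{sec:background} fixes notation, and Section~\ref{sec:proof}
contains the whole proof of Theorem~\ref{thm:main}. In
Section~\ref{sec:consequences} we recover the Alpha Test and the order criteria
of \cite{BR}, as well as the rank conditions from which the earlier proof begins.

\section{Background}\label{sec:background}

Fix $w\in\W_{n,k}$. For $i\in[k]$, let $\alpha_i$ be the position of the first
$i$ in $w$. The positions $\alpha_1,\dots,\alpha_k$ are called \textbf{initial}
and the others \textbf{redundant}. Define the \textbf{level} of a column
$j\in[n]$ to be $\lambda_j=\alpha_{w_j}$. Thus $\lambda_j=\alpha_i$ exactly when
$w_j=i$. In particular, column $\alpha_i$ has level $\alpha_i$.

\begin{definition}[{\cite[Sec.~3]{PR}}]\label{def:pattern}
The set $P_w$ of \textbf{pattern matrices} consists of the $k\times n$ matrices
of the following form. The $(i,j)$ entry is $1$ if $i=w_j$. It is arbitrary if
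$\alpha_i<\lambda_j$ and, in addition, $j$ is redundant or $i<w_j$. All other
entries are $0$.
\end{definition}

\begin{definition}\label{def:linear}
For $i\in[k]$, let
\[
E_i=\{x\in\C^n\mid x_j=0\text{ whenever }\lambda_j<\alpha_i\}.
\]
Let $L_w$ be the linear space of $k\times n$ matrices whose $i$th row lies in
$E_i$ for every $i$.
\end{definition}

In this notation, Definition~\ref{def:pattern} reads
\begin{equation}\label{eq:pattern}
P_w=\{Y\in L_w\mid Y_{w_j,j}=1\text{ for all }j,\text{ and }
Y_{i,\alpha_m}=0\text{ for all }i>m\}.
\end{equation}

\begin{example}\label{ex:pattern}
For $w=1323$ we have $\alpha=(1,3,2)$ and $\lambda=(1,2,3,2)$. Writing $\star$
for an arbitrary entry,
\[
P_w=\begin{pmatrix}1&\star&\star&\star\\0&0&1&0\\0&1&0&1\end{pmatrix},
\qquad
L_w=\begin{pmatrix}\star&\star&\star&\star\\0&0&\star&0\\
0&\star&\star&\star\end{pmatrix}.
\]
\end{example}

Let $Z_w$ be the Zariski closure of $UP_wT$ in the space of all $k\times n$
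matrices. Like $UP_wT$, it is stable under $U$. Flag minors are unchanged by $U$
and are multiplied by nonzero scalars under $T$. Hence $J\in T_w$ if and only if
$\Delta_J$ vanishes on $P_w$, and in that case $\Delta_J$ vanishes on $Z_w$.

\begin{definition}\label{def:admissible}
For a $k\times n$ matrix $A$, let $R_h(A)$ be the span of its top $h$ rows. An
\textbf{adapted basis} of $R_h(A)$ is a basis $y_1,\dots,y_h$ with $y_i\in E_i$
for all $i\le h$. Call $A$ \textbf{admissible} if $R_h(A)$ has an adapted basis
for each $h\in[k]$.
\end{definition}

An admissible matrix has rank $k$. The action of $U$ does not change any
$R_h(A)$, so it preserves admissibility.

\section{Proof of the Flag Minor Theorem}\label{sec:proof}

\begin{lemma}\label{lem:echelon}
If $A\in\F$ and $\Delta_J(A)=0$ for all $J\in T_w$, then $A$ is admissible.
\end{lemma}

\begin{proof}
Fix $h\in[k]$. List the columns in order of weakly increasing level, and put the
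top $h$ rows of $A$ in row echelon form with respect to this order. We obtain a
set $J$ of $h$ pivot columns, with $\Delta_J(A)\ne0$, and a basis
$(z_j)_{j\in J}$ of $R_h(A)$ in which $z_j$ vanishes in every column of level
less than $\lambda_j$.

By hypothesis $J\notin T_w$, so $\Delta_J(Y)\neq0$ for some
$Y\in P_w\subseteq L_w$. A nonzero term $Y_{1,j_1}\cdots Y_{h,j_h}$ of this
determinant gives an ordering $j_1,\dots,j_h$ of $J$ such that
\begin{equation}\label{eq:matching}
\alpha_i\le\lambda_{j_i}\qquad\text{for all }i\in[h].
\end{equation}
Then $z_{j_i}\in E_i$, so $z_{j_1},\dots,z_{j_h}$ is an adapted basis.
\end{proof}

\begin{lemma}\label{lem:linear}
We have $L_w\subseteq Z_w$.
\end{lemma}

\begin{proof}
The matrices $Y\in L_w$ whose entries $Y_{w_j,j}$ are all nonzero are dense in
$L_w$, so it suffices to show that they lie in $UP_wT$. Scale the columns to make
these entries $1$. Then, for $m=1,\dots,k$ in turn, use row $m$ to clear the
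entries below the $1$ in position $(m,\alpha_m)$.

If a row $i>m$ has a nonzero entry in column $\alpha_m$, then
$\alpha_i<\alpha_m$, so row $m$ vanishes in all columns of level at most
$\alpha_i$. Subtracting a multiple of row $m$ therefore keeps row $i$ in $E_i$
and keeps its prescribed $1$'s. It also leaves columns
$\alpha_1,\dots,\alpha_{m-1}$ unchanged, since row $m$ has already been cleared
there. By \eqref{eq:pattern}, the final matrix lies in $P_w$.
\end{proof}

\begin{lemma}\label{lem:deform}
Every admissible matrix lies in $Z_w$.
\end{lemma}

\begin{proof}
We show, by descending induction on $h$, that $Z_w$ contains every admissible
matrix $A$ whose rows $a_1,\dots,a_k$ satisfy $a_i\in E_i$ for all $i<h$. The
case $h=k+1$ holds by Lemma~\ref{lem:linear}, and the case $h=1$ is the statement
to be proved.

Let $h\le k$, and choose an adapted basis $y_1,\dots,y_h$ of $R_h(A)$. For
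$t\in\C$, form $A(t)$ from $A$ by replacing $a_i$ with
\[
a_i(t)=a_i+ty_i\in E_i\qquad\text{for each }i<h.
\]
Consider the following two lists of vectors in $R_h(A)$:
\[
\bigl(a_1(t),\dots,a_{h-1}(t),a_h\bigr)\qquad\text{and}\qquad
\bigl(a_1(t),\dots,a_{h-1}(t),y_h\bigr).
\]
Their determinants in the basis $y_1,\dots,y_h$ are polynomials in $t$. The first
is nonzero at $t=0$, and the second is monic of degree $h-1$. So for all but
finitely many $t$, both lists are bases of $R_h(A)$. Fix such a $t$.

Since the first list is a basis, $R_m(A(t))=R_m(A)$ for $m\ge h$, while for $m<h$
the top $m$ rows of $A(t)$ are themselves an adapted basis. Thus $A(t)$ is
admissible. Since the second list is a basis, subtracting from row $h$ of $A(t)$
a combination of the rows above it leaves a multiple of $y_h\in E_h$. The
induction hypothesis applies to the resulting matrix, and $Z_w$ is stable under
$U$, so $A(t)\in Z_w$.

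This holds for all but finitely many $t$, and $Z_w$ is closed. Hence
$A=A(0)\in Z_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side is closed and contains $C_w$, so it contains $\overline{C}_w$.
Conversely, suppose $A\in\F$ and $\Delta_J(A)=0$ for all $J\in T_w$. By
Lemmas~\ref{lem:echelon} and~\ref{lem:deform}, $A$ lies in the closure of
$UP_wT$. The projection $\F\to X_{n,k}$ is continuous, so $AT\in\overline{C}_w$.
\end{proof}

\begin{example}
Let $w=1323$ as in Example~\ref{ex:pattern}, and let $A$ have rows
$a_1=(0,0,1,0)$, $a_2=(1,1,0,0)$, and $a_3=(0,0,0,1)$. The lists $(a_1)$,
$(a_2,a_1)$, and $(a_2,a_1,a_3)$ are adapted bases, so $A$ is admissible. However,
$A\notin UL_w$, because no vector $a_2+ca_1$ lies in $E_2$. The step $h=2$ of
Lemma~\ref{lem:deform} gives, for $t\ne0$,
\[
A(t)=\begin{pmatrix}t&t&1&0\\1&1&0&0\\0&0&0&1\end{pmatrix}
=\begin{pmatrix}1&0&0\\t^{-1}&1&0\\0&0&1\end{pmatrix}
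\begin{pmatrix}t&t&1&0\\0&0&-t^{-1}&0\\0&0&0&1\end{pmatrix}\in UL_w.
\]
\end{example}

\section{The Alpha Test and Rank Conditions}\label{sec:consequences}

The results of this section are known, and none of them was used above. We
include them to show that the same argument also makes the equations explicit.

For multisets $\{b_1\le\dots\le b_h\}$ and $\{c_1\le\dots\le c_h\}$, the
\textbf{Gale order} \cite{Gale} has $\{b_i\}\trianglelefteq\{c_i\}$ when
$b_i\le c_i$ for all $i$. Equivalently, the two multisets can be paired off so
that each $b$ is at most its partner $c$. Equivalently again,
$\#\{i\mid c_i\le p\}\le\#\{i\mid b_i\le p\}$ for every $p$. Write $\alpha_J$ for
the multiset $\{\lambda_j\mid j\in J\}$, and let $M_w\in P_w$ be the matrix whose
arbitrary entries are all $0$.

\begin{theorem}[The Alpha Test {\cite[Thm.~1.8]{BR}}]\label{thm:alpha}
Let $J\subseteq[n]$ have size $h\in[k]$. Then
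\begin{enumerate}
\item $J\notin T_w$ exactly when
$\{\alpha_1,\dots,\alpha_h\}\trianglelefteq\alpha_J$;
\item $J\in U_w$ exactly when $\{\alpha_1,\dots,\alpha_h\}=\alpha_J$, or
equivalently when $\Delta_J(M_w)\ne0$.
\end{enumerate}
Consequently, $J\in S_w$ exactly when the inequality in (1) holds and is strict.
\end{theorem}

\begin{proof}
The inequality in (1) says that $J$ has an ordering satisfying
\eqref{eq:matching}. The proof of Lemma~\ref{lem:echelon} produced one when
$J\notin T_w$. Conversely, given such an ordering, the matrix with $1$'s in the
positions $(i,j_i)$ and $0$'s elsewhere has $\Delta_J=\pm1$ and lies in
$L_w\subseteq Z_w$. Hence $J\notin T_w$.

If $J\in U_w$, then $\Delta_J(M_w)\ne0$. This means that $w$ maps $J$ bijectively
onto $[h]$, that is, $\alpha_J=\{\alpha_1,\dots,\alpha_h\}$. Conversely, suppose
these multisets are equal. Summing over $i$ forces equality throughout
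\eqref{eq:matching}, so the only ordering satisfying it is the one with
$w_{j_i}=i$. Therefore $\Delta_J(Y)=\pm1$ for all $Y\in P_w$, and $J\in U_w$.
\end{proof}

In the terminology of \cite{BR}, $v\le w$ in the \textbf{medium roast order} if
$C_w\subseteq\overline{C}_v$, and $v$ \textbf{touches} $w$ if $C_w$ meets
$\overline{C}_v$. The touching relation generates the \textbf{espresso order}.

\begin{corollary}[{\cite[Cor.~1.6]{BR}}]
Let $v,w\in\W_{n,k}$. Then $v\le w$ is equivalent to $T_v\subseteq T_w$, and $v$
touches $w$ exactly when $T_v\subseteq S_w\cup T_w$.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:main}. If $C_w$ meets
$\overline{C}_v$, then each $\Delta_J$ with $J\in T_v$ vanishes somewhere on
$C_w$, so $T_v\subseteq S_w\cup T_w$. Conversely, this inclusion and
Theorem~\ref{thm:alpha}(2) give $\Delta_J(M_w)=0$ for all $J\in T_v$. By
Theorem~\ref{thm:main}, $M_wT\in C_w\cap\overline{C}_v$.
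\end{proof}

Finally we recover the rank conditions; compare \cite[Sec.~5]{PR} and
\cite[Sec.~5]{BR}. Let $A[h,p]$ be the submatrix of $A$ formed by the top $h$
rows and the columns of level at most $p$.

\begin{corollary}\label{cor:rank}
A matrix $A\in\F$ represents a point of $\overline{C}_w$ if and only if
\begin{equation}\label{eq:rank}
\rank A[h,p]\le\#\{i\le h\mid\alpha_i\le p\}
\qquad\text{for all }h\in[k]\text{ and }p\in[n].
\end{equation}
\end{corollary}

\begin{proof}
Suppose the flag minors indexed by $T_w$ vanish at $A$. By
Lemma~\ref{lem:echelon}, $R_h(A)$ has an adapted basis $y_1,\dots,y_h$. Only the
$y_i$ with $\alpha_i\le p$ can be nonzero in a column of level at most $p$, which
gives \eqref{eq:rank}.

Conversely, assume \eqref{eq:rank}, and suppose $\Delta_J(A)\neq0$ with $|J|=h$.
The columns of $A[h,p]$ that belong to $J$ are independent, so
$\#\{j\in J\mid\lambda_j\le p\}\le\#\{i\le h\mid\alpha_i\le p\}$ for all $p$. By
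Theorem~\ref{thm:alpha}(1), $J\notin T_w$. Thus \eqref{eq:rank} is equivalent to
the equations in Theorem~\ref{thm:main}.
\end{proof}

The first paragraph of this proof allows a stage-by-stage comparison with
\cite{BR}. If one grants that \eqref{eq:rank} defines $\overline{C}_w$, then
Lemma~\ref{lem:echelon} alone yields Theorem~\ref{thm:main}, so it replaces the
induction on minors. Lemmas~\ref{lem:linear} and~\ref{lem:deform} replace the
appeal to \cite[Sec.~5]{PR}. The only property of $\C$ that we used is that it is
infinite, so all of these results hold over any infinite field.

\end{document}
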